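# The time-periodic Cahn–Hilliard–Gurtin system on the half space: a short proof by parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neuttiens and Sauer proved maximal $L^2$-regularity for the time-periodic Cahn–Hilliard–Gurtin system on the half space with inhomogeneous Neumann data. We give a self-contained proof of about one page. The solution is the sum of an explicit odd function, which carries the boundary data, and an even function obtained by inverting a $2\times2$ matrix. No auxiliary boundary value problem is solved. Exchanging the two parities gives a short proof of their second main theorem, on the Dirichlet problem for the determinant of the system.

## 1. Introduction

### 1.1 The theorems

Fix $T>0$ and $n\ge1$. Write $x=(x',y)\in\mathbb R^{n-1}\times\mathbb R$, with dual variable $\xi=(\xi',\eta)$, and put
$$
\mathbb T=\mathbb R/T\mathbb Z,\qquad Q=\mathbb T\times\mathbb R^n,\qquad Q_+=Q\cap\{y>0\},\qquad \Sigma=\mathbb T\times\mathbb R^{n-1}.
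$$
Let $L^2_\perp$ denote the square integrable functions with mean zero in $t$. Their time frequencies $\tau$ lie in $\Lambda=\frac{2\pi}{T}\mathbb Z\setminus\{0\}$. All Fourier transforms are unitary, and $\langle z\rangle=(1+|z|^2)^{1/2}$.

For a weight $m\ge1$ on $\Lambda\times\mathbb R^d$, where $d=n$ or $d=n-1$, let
$$
H[m]=\{w\in L^2_\perp(\mathbb T\times\mathbb R^d):m\hat w\in L^2\},\qquad \|w\|_{H[m]}=\|m\hat w\|_{L^2}.
$$
The space $H^{(s,r)}_\perp$ of [5] is $H[\langle\tau\rangle^s\langle\xi\rangle^r]$. Its restriction to $Q_+$, with the quotient norm, is $\overline H^{(s,r)}_\perp$. Intersections and products carry the sum of the norms. Set
$$
\begin{aligned}
\mathbb E&=\big(\overline H^{(1,1)}_\perp\cap\overline H^{(0,3)}_\perp\big)\times\overline H^{(0,2)}_\perp,
&\mathbb F&=L^2_\perp(Q_+)\times\overline H^{(0,1)}_\perp,\\
\mathbb G_1&=H^{(3/4,0)}_\perp(\Sigma)\cap H^{(0,3/2)}_\perp(\Sigma),
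&\mathbb G_2&=H^{(0,1/2)}_\perp(\Sigma),
\end{aligned}
$$
and $\mathbb G=\mathbb G_1\times\mathbb G_2$. Let $\gamma$ be the trace at $y=0$. The Cahn–Hilliard–Gurtin operator [1] is
$$
Lu=(\partial_tu_1-\Delta u_2,\ \ \Delta u_1-\partial_tu_1+u_2).
$$

**Theorem A** ([5, Theorem 1.1]). *For all $f\in\mathbb F$ and $g\in\mathbb G$ there is a unique $u\in\mathbb E$ with*
$$
Lu=f\ \text{ in }Q_+,\qquad \gamma\partial_yu=g\ \text{ on }\Sigma.
$$
*It satisfies $\|u\|_{\mathbb E}\le C(1+T)\big(\|f\|_{\mathbb F}+\|g\|_{\mathbb G}\big)$.*

Here and below, $C$ denotes an absolute constant. In [5] the constant depends on $T$ and $n$ in an unspecified way.

The second main theorem of [5] concerns the determinant $P=\partial_t-\Delta(\partial_t-\Delta)$ of $L$, whose symbol is
$$
D(\tau,\xi)=|\xi|^4+i\tau(1+|\xi|^2).
$$
For $\tau\ne0$, this is an even quartic in $\eta$ without real zeros. Let $D^-$ be its monic quadratic factor with zeros in the lower half plane, and write $\operatorname{op}[m]$ for the Fourier multiplier with symbol $m$. For $f\in L^2_\perp(Q_+)$, the function $\operatorname{op}[D^-]^{-1}_+f$ is the restriction to $Q_+$ of $\operatorname{op}[1/D^-]F$, where $F\in L^2_\perp(Q)$ is any extension of $f$. We check in Section 5 that this is well defined.

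**Theorem B** ([5, Theorem 1.2]). *Let $f\in L^2_\perp(Q_+)$. The problem*
$$
Pu=f\ \text{ in }Q_+,\qquad \gamma u=\gamma\partial_yu=0
$$
*has a solution in $\mathbb E_P=\overline H^{(1,2)}_\perp\cap\overline H^{(0,4)}_\perp$ if and only if $h:=\gamma\operatorname{op}[D^-]^{-1}_+f$ belongs to $\mathbb G_1$. There are $f$ for which this condition fails.*

### 1.2 Previous proofs

I know of two proofs of Theorem A, and of one closely related argument.

* The original proof [5] develops Newton polygon spaces and proves a trace theorem for them by interpolation and semigroup theory. It factorizes $P$ using the Paley–Wiener theorem and estimates for the four roots of $D$. It then solves two fourth-order boundary problems through $4\times4$ and $5\times5$ boundary systems, and applies the adjugate of $L$.

* The sequel [6] extends the theorem to all $1<p<\infty$ and allows an anisotropic term $c\cdot\nabla u_2$. Its proof rests on a support-preserving factorization of the full system, $L^p$ trace theory, and an abstract complementing condition.

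* Wilke [4, Theorem 3.1] treated the initial value problem in $L^p$. He removes the boundary data by solving an elliptic and a parabolic Neumann problem, and obtains third-order regularity for the latter from two further parabolic boundary problems. He then reflects evenly and applies his whole-space theorem.

### 1.3 What is new, and what is borrowed

The plan of removing the boundary data and then reflecting is Wilke's. The lower bound for $D$ appears in both [4] and [5]. Lifting boundary data with a rescaled profile is the classical way to invert a trace operator [2, §2.5], [3, Chapter 1]. Lifting into a smaller, purely parabolic space also occurs inside the proof of the trace theorem in [5, §4.2]. No result from these sources is assumed below.

The contributions of this note are the following.

1. **A proof of Theorem A using only Plancherel's theorem and integration by parts.** Unlike [5, 6], it needs no roots, factorization, boundary matrices, or interpolation. It is also simpler than Wilke's argument transferred to the periodic $L^2$ setting, because his four auxiliary boundary problems are replaced by the single formula (4) and a change of variables. Uniqueness is proved directly.

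2. **A proof of Theorem B by the same method.** The conditions $\gamma u=\gamma\partial_yu=0$ have opposite parities, so reflection does not apply to them directly. We prescribe $\gamma u$ and $\gamma\partial_y^2u$ instead, and show that the right choice forces $\gamma\partial_yu=0$.

3. **A dimension-free constant in Theorem A, with optimal growth in $T$.**

The theory of general boundary conditions in [5, 6], and the $L^p$ results of [4, 6], are not reproved here.

## 2. Conventions

**Weights.** Put
$$
a=(1+|\xi|^2)^{1/2},\qquad b=(\langle\tau\rangle+|\xi|^2)^{1/2},
$$
and let $a_0,b_0$ be their values at $\eta=0$. Then
$$
1\le a\le b,\qquad a^2=a_0^2+\eta^2,\qquad b^2=b_0^2+\eta^2.
$$
We have $\mathbb G_1=H[b_0^{3/2}]$ and $\mathbb G_2=H[a_0^{1/2}]$, with norms equivalent up to absolute constants. On $Q$ we use
$$
X=H[ab^2]\times H[a^2],\qquad Y=H[1]\times H[a].
$$
Since $\langle\tau\rangle a\le ab^2$ and $a^3\le ab^2$, restriction to $Q_+$ is bounded from $X$ to $\mathbb E$. By definition it is bounded from $Y$ to $\mathbb F$.

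**Traces.** If $w,\partial_yw\in L^2$, then $w$ is a continuous function of $y$ with values in $L^2(\Sigma)$, and $\gamma w$ is its value at $y=0$. In particular, $\gamma w=0$ if such a function on $Q$ is odd. Parity always refers to the variable $y$.

We write $\tilde w(\tau,\xi',y)$ for the Fourier transform in $(t,x')$ only. By Plancherel and Fubini, $y$-derivatives and traces can be computed on $\tilde w(\tau,\xi',\cdot)$, for almost every $(\tau,\xi')$.

**Reflection.** Let $w^e$ and $w^o$ be the even and odd extensions of a function $w$ on $Q_+$. Both operations commute with derivatives in $t$ and $x'$. If $w,\partial_yw\in L^2(Q_+)$, integration by parts gives
$$
\partial_y(w^e)=(\partial_yw)^o,\qquad \partial_y(w^o)=(\partial_yw)^e+2\,\gamma w\otimes\delta_{y=0}. \tag{1}
$$
Since $\|F\|_{H[a]}^2=\|F\|_{L^2}^2+\|\nabla F\|_{L^2}^2$, the first identity yields
$$
\|f^e\|_Y\le\sqrt2\,\|f\|_{\mathbb F}\qquad(f\in\mathbb F). \tag{2}
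$$

## 3. Proof of Theorem A

**Step 1. The whole space.** Put $K=2+T/\pi$. We have $\operatorname{Re}D=|\xi|^4$, $\operatorname{Im}D=\tau a^2$ and $|\tau|\ge2\pi/T$. Therefore
$$
|D|\le a^2b^2\le(2+|\tau|)a^2+|\xi|^4\le K|D|. \tag{3}
$$
Multiply the symbol of $L$ on the left by the weights of $Y$, and on the right by the inverse weights of $X$:
$$
\begin{pmatrix}1&0\\0&a\end{pmatrix}
\begin{pmatrix}i\tau&|\xi|^2\\-i\tau-|\xi|^2&1\end{pmatrix}
\begin{pmatrix}ab^2&0\\0&a^2\end{pmatrix}^{-1}
=\begin{pmatrix}\dfrac{i\tau}{ab^2}&\dfrac{|\xi|^2}{a^2}\\[3mm]-\dfrac{i\tau+|\xi|^2}{b^2}&\dfrac1a\end{pmatrix}.
$$
All four entries have modulus at most $1$, and the determinant is $D/(a^2b^2)$. By (3) and Cramer's rule, the entries of the inverse have modulus at most $K$. Hence $L:X\to Y$ is an isomorphism, with $\|L\|\le2$ and $\|L^{-1}\|\le2K$. The symbol is even in $\eta$, so $L^{-1}$ maps even functions to even functions.

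**Step 2. The boundary data.** Let $\rho$ be $a_0$ or $b_0$, let $k>j\ge1$ be integers, and let $\phi\in H[\rho^{k-j-1/2}]$. Only $j=1$ is needed for Theorem A. Define $R^j_\rho\phi$ on $Q$ by
$$
\widetilde{R^j_\rho\phi}(\tau,\xi',y)=\hat\phi(\tau,\xi')\,\frac{y^j}{j!}\,e^{-\rho^2y^2}. \tag{4}
$$
With $\psi(y)=y^je^{-y^2}/j!$, its full Fourier transform is $\rho^{-j-1}\hat\psi(\eta/\rho)\,\hat\phi$. The substitution $\eta=\rho s$ gives
$$
\int_{\mathbb R}(\rho^2+\eta^2)^k\,\big|\widehat{R^j_\rho\phi}\big|^2\,d\eta
=\rho^{2k-2j-1}|\hat\phi|^2\int_{\mathbb R}(1+s^2)^k|\hat\psi(s)|^2\,ds.
$$
The last integral is finite because $\psi$ is a Schwartz function. Thus
$$
R^j_\rho:H[\rho^{k-j-1/2}]\to H[(\rho^2+\eta^2)^{k/2}]\quad\text{is bounded}, \tag{5}
$$
with norm depending only on $j$ and $k$. From (4) we read off $\gamma R^j_\rho\phi=0$ and $\gamma\partial_y^jR^j_\rho\phi=\phi$.

Given $g\in\mathbb G$, set
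$$
V=(R^1_{b_0}g_1,\ R^1_{a_0}g_2).
$$
By (5) with $k=3$ and $k=2$ respectively, $V\in H[b^3]\times H[a^2]$. Since $ab^2\le b^3$, we obtain
$$
\|V\|_X\le C\|g\|_{\mathbb G},\qquad \gamma\partial_yV=g.
$$

**Step 3. Existence and the estimate.** Define
$$
W=L^{-1}\Big[\big(f-(LV)|_{Q_+}\big)^e\Big],\qquad u=(V+W)|_{Q_+}.
$$
By (2) and Steps 1 and 2, we have $W\in X$ and
$$
\|u\|_{\mathbb E}\le C\big(\|V\|_X+\|W\|_X\big)\le CK\big(\|f\|_{\mathbb F}+\|g\|_{\mathbb G}\big).
$$
By construction, $Lu=f$ in $Q_+$. Since $W$ is even, $\partial_yW$ is odd and has trace zero. Hence $\gamma\partial_yu=\gamma\partial_yV=g$.

**Step 4. Uniqueness.** Let $u\in\mathbb E$ satisfy $Lu=0$ and $\gamma\partial_yu=0$. Applying (1) twice gives $\partial_y^2(u^e)=(\partial_y^2u)^e$. Therefore $L(u^e)=(Lu)^e=0$ on $Q$, in the sense of distributions. The components of $u^e$ lie in $L^2_\perp(Q)$, and the symbol of $L$ is invertible at every point of $\Lambda\times\mathbb R^n$. Taking Fourier transforms gives $u^e=0$. ∎

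## 4. Two complements

Neither statement in this section is needed for Theorem A.

**The map $u\mapsto(Lu,\gamma\partial_yu)$ is an isomorphism $\mathbb E\to\mathbb F\times\mathbb G$.** By Theorem A, it suffices to show that this map is bounded. For $L$ this is clear term by term.

For the traces, let $\rho>0$, $\varphi\in H^2(0,\infty)$ and $\chi(y)=ye^{-\rho^2y^2}$. Integration by parts gives
$$
\varphi(0)=\int_0^\infty(\varphi''\chi-\varphi\chi'')\,dy.
$$
In $L^2(0,\infty)$ we have $\|\chi\|\le C\rho^{-3/2}$ and $\|\chi''\|\le C\rho^{1/2}$. Hence
$$
\rho^3|\varphi(0)|^2\le C\big(\|\varphi''\|^2+\rho^4\|\varphi\|^2\big).
$$
Take $\varphi=\tilde w(\tau,\xi',\cdot)$ and $\rho=b_0$, sum over $\tau$, and integrate over $\xi'$. Since $b_0^2=\langle\tau\rangle+|\xi'|^2$, this gives
$$
\|\gamma w\|_{\mathbb G_1}\le C\Big(\|w\|_{\overline H^{(1,0)}_\perp}+\|w\|_{\overline H^{(0,2)}_\perp}\Big). \tag{6}
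$$
Similarly, for $\varphi\in H^1(0,\infty)$,
$$
a_0|\varphi(0)|^2=-2a_0\operatorname{Re}\int_0^\infty\varphi'\bar\varphi\,dy\le\|\varphi'\|^2+a_0^2\|\varphi\|^2,
$$
so $\|\gamma w\|_{\mathbb G_2}\le\|w\|_{\overline H^{(0,1)}_\perp}$. Applying these two bounds to $\partial_yu_1$ and $\partial_yu_2$, respectively, proves the claim.

**The growth in $T$ is optimal.** Let $\omega=2\pi/T$, $u_1=e^{i\omega t-\varepsilon|x|^2}$ and $u_2=i\omega u_1$. Then $g=0$ and $f=(i\omega(1-\Delta)u_1,\ \Delta u_1)$. By scaling, $\|f\|_{\mathbb F}/\|u_1\|_{L^2(Q_+)}\to\omega$ as $\varepsilon\to0$. Since $\|u\|_{\mathbb E}\ge\|u_1\|_{L^2(Q_+)}$, the best constant in Theorem A is at least $T/(2\pi)$.

## 5. Proof of Theorem B

**Step 1. The factor $D^-$.** For $\tau\in\Lambda$, write
$$
D=(|\xi|^2+\alpha)(|\xi|^2+\beta),\qquad \alpha+\beta=\alpha\beta=i\tau,\qquad|\beta|\le|\alpha|.
$$
From $1/\alpha+1/\beta=1$ we get $|\beta|\le2$, and hence $|\alpha|\le|\tau|+2$.

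Since $D$ has no real zeros, $|\xi'|^2+\alpha$ and $|\xi'|^2+\beta$ lie outside $(-\infty,0]$. Let $p$ and $q$ be their respective square roots with positive real part. Then $D=D^-D^+$, where
$$
D^-=(\eta+ip)(\eta+iq),\qquad D^+=(\eta-ip)(\eta-iq).
$$
The bounds on $\alpha$ and $\beta$ give $|\eta\pm ip|\le Cb$ and $|\eta\pm iq|\le Ca$, so $|D^\pm|\le Cab$. By (3), it follows that $|D^-|=|D|/|D^+|\ge ab/(CK)$. Thus
$$
\operatorname{op}[D^-]:H[ab]\to H[1]\quad\text{is an isomorphism}. \tag{7}
$$

Let $F\in H[1]$ extend $f$, and put $\Phi=\operatorname{op}[1/D^-]F\in H[ab]\subset H[a^2]$. For almost every $(\tau,\xi')$, the function $\varphi=\tilde\Phi(\tau,\xi',\cdot)$ belongs to $H^2(0,\infty)$ and solves
$$
-(\partial_y-p)(\partial_y-q)\varphi=\tilde f\qquad\text{on }(0,\infty). \tag{8}
$$
Both $\partial_y-p$ and $\partial_y-q$ are injective on $H^1(0,\infty)$, because $e^{py}$ and $e^{qy}$ grow exponentially. So (8) has only one solution in $H^2(0,\infty)$. In particular, $\Phi|_{Q_+}$ and $h=\gamma\Phi$ do not depend on the extension $F$.

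**Step 2. A boundary identity.** Let $u\in\mathbb E_P$ be any solution of $Pu=f$, with no boundary condition imposed. Then $(\partial_y^2-p^2)(\partial_y^2-q^2)\tilde u=\tilde f$. Hence $-(\partial_y+p)(\partial_y+q)\tilde u$ is an $H^2$ solution of (8), and so equals $\tilde\Phi$. At $y=0$ this reads
$$
\widehat{\gamma\partial_y^2u}+(p+q)\,\widehat{\gamma\partial_yu}+pq\,\widehat{\gamma u}=-\hat h. \tag{9}
$$

**Step 3. Necessity.** If also $\gamma u=\gamma\partial_yu=0$, then (9) gives $h=-\gamma\partial_y^2u$. Since $\partial_y^2u\in\overline H^{(1,0)}_\perp\cap\overline H^{(0,2)}_\perp$, estimate (6) shows that $h\in\mathbb G_1$.

**Step 4. Sufficiency.** Suppose $h\in\mathbb G_1$. By (3), $P:H[a^2b^2]\to H[1]$ is an isomorphism. Its inverse preserves parity because $D$ is even in $\eta$. Repeat the construction of Section 3 with the parities exchanged:
$$
V=-R^2_{b_0}h,\qquad W=P^{-1}\Big[\big(f-(PV)|_{Q_+}\big)^o\Big],\qquad u=(V+W)|_{Q_+}.
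$$
By (5) with $j=2$ and $k=4$, we have $V\in H[b^4]\subset H[a^2b^2]$. Thus $W\in H[a^2b^2]$ as well. Since $\langle\tau\rangle a^2\le a^2b^2$ and $a^4\le a^2b^2$, we get $u\in\mathbb E_P$, and $Pu=f$ by construction.

The functions $W$ and $\partial_y^2W$ are odd, so their traces vanish. Hence $\gamma u=0$ and $\gamma\partial_y^2u=-h$. Identity (9) now reduces to
$$
(p+q)\,\widehat{\gamma\partial_yu}=0.
$$
Since $\operatorname{Re}(p+q)>0$, we conclude that $\gamma\partial_yu=0$.

**Step 5. A right-hand side with no solution.** Let
$$
\Phi(t,x)=e^{-|x|^2}\sum_{k\ge1}k^{-5/4}e^{2\pi ikt/T}.
$$
Since $ab\le\langle\tau\rangle^{1/2}a^2$ and $\sum_k k\cdot k^{-5/2}<\infty$, we have $\Phi\in H[ab]$. By (7), the function $f=(\operatorname{op}[D^-]\Phi)|_{Q_+}$ lies in $L^2_\perp(Q_+)$, and for this $f$ we have $h=\gamma\Phi$. But $\sum_k k^{3/2}\cdot k^{-5/2}=\infty$, so $h\notin H^{(3/4,0)}_\perp(\Sigma)$. By Step 3, the Dirichlet problem has no solution in $\mathbb E_P$. ∎
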